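\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\BB}{\mathbb B}
\newcommand{\ot}{\otimes}
\newcommand{\otc}{\otimes\cdots\otimes}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bi}{\mathbf i}
\newcommand{\bp}{\mathbf p}
\newcommand{\cF}{\mathcal F}

\title[Linear spaces of tensors of bounded border rank]
{The largest linear spaces of tensors of bounded border rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Border rank, secant variety, spaces of bounded rank, Borel fixed subspace}

\begin{document}

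\begin{abstract}
Let $\sigma_r\subset(\CC^n)^{\ot d}$ be the variety of tensors of border rank at most $r$,
and let $\ell_d(r,n)$ be the largest dimension of a linear space contained in $\sigma_r$.
For matrices, Dieudonn\'e and Flanders showed that $\ell_2(r,n)=rn$ when $r\le n$. We
(i) determine $\ell_3(r,n)$ exactly for all $r$ and all $n\ge 100r$, the coefficient of $n$
being $3r-3\sqrt r+O(1)$,
(ii) determine $\ell_d(r,n)$ and all extremal spaces for every $d\ge3$ when $r=p^{d-1}+p$ and
$n$ is large, and
(iii) prove that $\ell_d(r,n)\sim drn$ for fixed $d\ge 3$ whenever $r\to\infty$ and
$r=o(n^{d-1})$. In this range $\sigma_r$ therefore contains linear spaces of asymptotically
its full dimension.

The upper bounds come from passing to a Borel fixed space, which turns the problem into one
about higher-dimensional partitions. The matching spaces are sums of tangent spaces at
linearly dependent rank one tensors.
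\end{abstract}

\maketitle

\section{Introduction}

In 1949 Dieudonn\'e \cite{Di} proved that a linear space of singular $n\times n$ matrices has
dimension at most $n(n-1)$. Flanders \cite{Fl} extended this in 1962: a linear space of
$n\times n$ matrices of rank at most $r\le n$ has dimension at most $rn$, and equality holds
only for the spaces $U\ot\CC^n$ and $\CC^n\ot U$ with $\dim U=r$. These theorems began the
study of spaces of matrices of bounded rank, see e.g.\ \cite{AL,EH,Me}. In quantum
information theory they give the largest subspace containing no state of Schmidt rank greater
than $r$ \cite{CMW}.

This paper treats the same problem for tensors of order $d\ge 3$. Let $V_1,\dots,V_d$ be
complex vector spaces of dimension $n$. Write $\sigma_r\subset V_1\otc V_d$ for the closure of
the set of sums of $r$ tensors of the form $v_1\otc v_d$. Its elements are the tensors of
\emph{border rank} at most $r$, and it is the cone over the $r$-th secant variety of the Segre
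variety. The problem is to find
\[
\ell_d(r,n):=\max\{\dim L\mid L\subset\sigma_r\text{ is a linear subspace}\}.
\]
Equivalently, $\ell_d(r,n)+1$ is the least dimension that forces a space of tensors to contain
an element of border rank greater than $r$.

It is classical that $\ell_d(1,n)=n$. The analogues of the spaces of Flanders have dimension
$rn$, and they are no longer the largest once $r\ge2$: a tangent space to the Segre cone lies
in $\sigma_2$ and has dimension $dn-d+1$. Further linear spaces can be read off from the
description of $\sigma_3$ by Buczy\'nski and Landsberg \cite{BL3}. Related linear questions
have been studied, such as the simultaneous border rank of a subspace \cite{BL} and the linear
preservers of $\sigma_r$ \cite{GHL}. To our knowledge, neither the value of $\ell_d(r,n)$ nor
its asymptotics was known for general $r$ in any order $d\ge3$.

The reduction of an extremal problem about linear spaces to Borel fixed spaces was used by
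Draisma, Kraft and Kuttler \cite{DKK} for spaces of nilpotent elements. Borel fixed subspaces
are used to bound the border rank of individual tensors in \cite{LM,BBap,CHL}. Our counting
argument is related to Meshulam's proof \cite{Me} of Flanders' theorem by matchings. The
constructions rest on the known fact that linearly dependent rank one tensors give
unexpectedly many limits \cite{Sch,BL3,BBwild}. What is new is the identification of the
optimal dependencies, and the proof that no other linear space does better.

\subsection{Results}

\begin{theorem}\label{thm3}
Let $r\ge2$ and $n\ge100r$. If $r\le5$, set $(a,b,c)=(1,1,r-1)$. If $r\ge6$, let $p$ be the
integer with $p^2<r\le(p+1)^2$ and set
\[
(a,b,c)=\begin{cases}
(p,p,p)&\text{if } r\le p^2+p,\\
(p,p,p+1)&\text{if } r=p^2+p+1,\\
(p,p+1,p+1)&\text{if } r\ge p^2+p+2.
\end{cases}
\]
Then
\[
\ell_3(r,n)=abc+(r-a)(n-a)+(r-b)(n-b)+(r-c)(n-c).
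\]
\end{theorem}

The first values are as follows.
\begin{center}
\begin{tabular}{cc@{\qquad\quad}cc@{\qquad\quad}cc}
$r$&$\ell_3(r,n)$&$r$&$\ell_3(r,n)$&$r$&$\ell_3(r,n)$\\
\midrule
$2$&$3n-2$&$6$&$12n-16$&$10$&$21n-36$\\
$3$&$5n-4$&$7$&$14n-20$&$11$&$24n-45$\\
$4$&$7n-6$&$8$&$16n-24$&$12$&$27n-54$\\
$5$&$9n-8$&$9$&$19n-32$&$13$&$29n-60$
\end{tabular}
\end{center}

For an infinite series of values of $r$ we obtain both halves of Flanders' theorem, the bound
and the case of equality, in every order.

\begin{theorem}\label{thmd}
Let $d\ge3$, $p\ge1$, $r=p^{d-1}+p$ and $n\ge(2dp+1)r$. Then
\[
\ell_d(r,n)=dp^{d-1}n-(d-1)p^d.
\]
The linear spaces of this dimension in $\sigma_r$ are exactly the spaces
\begin{equation}\label{slabs}
\sum_{t=1}^d U_1\otc U_{t-1}\ot V_t\ot U_{t+1}\otc U_d,\qquad U_t\subset V_t,\quad\dim U_t=p.
\end{equation}
\end{theorem}

The spaces \eqref{slabs} remain nearly optimal when $r$ is much larger than $n$.

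\begin{theorem}\label{thmasy}
Let $d\ge3$, $1\le r\le n^{d-1}$ and $\rho=r^{1/(d-1)}$. Then
\[
\Big(1-\frac{2(d-1)}{\rho}-\frac{\rho}{n}\Big)\,drn\ \le\ \ell_d(r,n)\ \le\ \dim\sigma_r\ \le\ drn .
\]
In particular, for fixed $d$, if $r\to\infty$ and $r=o(n^{d-1})$ then
$\ell_d(r,n)\sim\dim\sigma_r\sim drn$.
\end{theorem}

The generic border rank has order $n^{d-1}$, so Theorem \ref{thmasy} covers every $r\to\infty$
of smaller order. By comparison, when $d=2$ and $r=o(n)$, the largest linear spaces in
$\sigma_r$ have only about half its dimension.

\begin{remark}
We have not optimized the lower bounds on $n$ in Theorems \ref{thm3} and \ref{thmd}. We do not
determine the exact value of $\ell_d(r,n)$ for smaller $n$, nor for the remaining values of
$r$ when $d\ge4$.
\end{remark}

\subsection{Overview}
Section \ref{prelim} fixes notation, reduces upper bounds to Borel fixed spaces, and explains
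how a relation among rank one tensors yields a linear space in $\sigma_r$. Two families of
relations are constructed in \S\ref{constr}. The size of a Borel fixed space is bounded in
\S\ref{upper}. Theorem \ref{thm3} is proved in \S\ref{pf3}, and Theorems \ref{thmd} and
\ref{thmasy} in \S\ref{pfd}.

\section{Preliminaries}\label{prelim}

\subsection{Definitions/Notation}
We assume $d\ge3$ and $r\ge2$ from now on. Write $[n]=\{1,\dots,n\}$, $V=V_1\otc V_d$ and
$G=GL(V_1)\times\cdots\times GL(V_d)$. Fix a basis $e_1,\dots,e_n$ of each $V_t$, and for
$\bi=(i_1,\dots,i_d)$ put $e_\bi=e_{i_1}\otc e_{i_d}$. The $t$-th \emph{flattening} of
$T\in V$ is $T$ viewed as a matrix in $V_t\ot(\bigotimes_{u\ne t}V_u)$.

We use three elementary facts about $\sigma_r$. Every flattening of a tensor in $\sigma_r$ has
rank at most $r$. Counting parameters gives
\begin{equation}\label{dimsigma}
\dim\sigma_r\le r(d(n-1)+1)<drn .
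\end{equation}
Finally, if $V_t'\subset V_t$ are subspaces, then projecting onto them shows that
$\sigma_r\cap(V_1'\otc V_d')$ is the variety $\sigma_r$ of the smaller tensor product.

For a tuple $\ba=(a_1,\dots,a_d)$ of nonnegative integers, set
\[
|\ba|=\sum_t a_t,\qquad q(\ba)=\sum_t a_t^2+\prod_t a_t,\qquad
\Phi_n(\ba)=\prod_t a_t+\sum_t(r-a_t)(n-a_t).
\]
Expanding gives
\begin{equation}\label{Phi}
\Phi_n(\ba)=(dr-|\ba|)(n-r)+\Phi_r(\ba),\qquad \Phi_r(\ba)=dr^2-2r|\ba|+q(\ba).
\end{equation}
Call $\ba$ \emph{admissible} if
\[
a_t+\prod_{u\ne t}a_u\ge r\qquad\text{for all }t.
\]
Let $s$ be the least value of $|\ba|$ over admissible tuples, and call an admissible tuple
\emph{minimal} if $|\ba|=s$.

All entries of a minimal tuple are positive. Indeed, if an admissible tuple has a zero entry,
its other entries are at least $r$. Its sum is then at least $(d-1)r$, which exceeds the sum
of the admissible tuple $(1,r-1,\dots,r-1)$.

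\subsection{Borel fixed subspaces}\label{borel}
Borel's fixed point theorem \cite[Thm.~10.4]{Bo} says that a connected solvable linear
algebraic group acting on a nonempty complete variety has a fixed point. We apply it to the
group $\BB\subset G$ of $d$-tuples of upper triangular matrices. See \cite[\S2]{CHL} for a
general account of $\BB$-fixed subspaces.

Call $\Delta\subset[n]^d$ a \emph{diagram} if it is closed under decreasing coordinates, and
call its elements \emph{cells}. Let $L_\Delta$ be the span of the $e_\bi$ with $\bi\in\Delta$.

\begin{lemma}\label{fixed}
Every nonempty closed $G$-stable subset of a Grassmannian of subspaces of $V$ contains
$L_\Delta$ for some diagram $\Delta$.
\end{lemma}

\begin{proof}
The subset contains a $\BB$-fixed subspace $L$. The vectors $e_\bi$ have distinct weights for
the diagonal torus, so $L$ is spanned by some of them. For $j<i$, the operator sending $e_i$
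to $e_j$ in one factor, and the other basis vectors to zero, lies in the Lie algebra of $\BB$.
Hence the set of indices that occur is a diagram.
\end{proof}

The subspaces of a given dimension that lie in $\sigma_r$ form a closed $G$-stable set. Thus
$\ell_d(r,n)$ is the largest size of a diagram $\Delta$ with $L_\Delta\subset\sigma_r$.

\subsection{Linear spaces from relations}
Let $U_t\subset V_t$ be subspaces of dimensions $a_t$. A \emph{relation of length $r$} in
$U_1\otc U_d$ is an identity
\[
\sum_{j=1}^r x_{1,j}\otc x_{d,j}=0,\qquad x_{t,j}\in U_t .
\]
Let $\Xi_t\subset\bigotimes_{u\ne t}U_u$ be the span of the $r$ tensors obtained by deleting
the $t$-th factor from each term. With the factors put back in their order, set
\[
L=\sum_t V_t\ot\Xi_t\subset V.
\]
Call the relation \emph{full} if $L\supset U_1\otc U_d$ and $\dim\Xi_t=r-a_t$ for all $t$.
The first assertion below is the known fact mentioned in the introduction, see
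\cite{BL3,BBwild}.

\begin{lemma}\label{relation}
For any relation of length $r$ we have $L\subset\sigma_r$. If the relation is full, then
$\dim L=\Phi_n(\ba)$.
\end{lemma}

\begin{proof}
Choose any $y_{t,j}\in V_t$. For $\epsilon\ne0$ the tensor
\[
\frac1\epsilon\sum_{j=1}^r(x_{1,j}+\epsilon y_{1,j})\otc(x_{d,j}+\epsilon y_{d,j})
\]
lies in $\sigma_r$. By the relation, it tends to
$\sum_{t,j}x_{1,j}\otc y_{t,j}\otc x_{d,j}$ as $\epsilon\to0$. Every element of $L$ has this
form.

Write $V_t=U_t\oplus W_t$. For a full relation,
$L=(U_1\otc U_d)\oplus\bigoplus_t(W_t\ot\Xi_t)$, which has dimension $\Phi_n(\ba)$.
\end{proof}

\section{The constructions}\label{constr}

Both families of relations equate two decompositions of one tensor, the second decomposition
being taken slice by slice.

\begin{proposition}\label{first}
Let $1\le a_t\le a_d\le n$ for all $t$. There is a full relation in $U_1\otc U_d$ of length
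$r=a_1\cdots a_{d-1}+a_d$.
\end{proposition}

\begin{proof}
Identify $U_t$ with $\CC^{a_t}$. For $t<d$ and $l\in[a_d]$, let
$v_{t,l}=(1,l,\dots,l^{a_t-1})\in U_t$. These vectors have no zero coordinate, and for fixed
$t$ they span $U_t$. For $\bi\in[a_1]\times\cdots\times[a_{d-1}]$, let
$w_\bi=\sum_l\big(\prod_{t<d}v_{t,l}[i_t]\big)e_l\in U_d$, where $v[i]$ is the $i$-th
coordinate of $v$. Then
\[
\sum_\bi e_{i_1}\otc e_{i_{d-1}}\ot w_\bi\ -\ \sum_{l}v_{1,l}\otc v_{d-1,l}\ot e_l=0
\]
is a relation of length $r$. We have $\Xi_d=U_1\otc U_{d-1}$. So $\dim\Xi_d=r-a_d$ and
$L\supset U_1\otc U_d$.

Fix $t<d$ and delete the $t$-th factor from each term. Consider a linear dependence among the
resulting $r$ tensors, with coefficients $\theta_\bi$ in the first sum and $\eta_l$ in the
second. Fix $l$ and the indices $i_u$ for $u\ne t,d$, and compare coefficients of the
corresponding basis vector. After dividing by $\prod_{u\ne t,d}v_{u,l}[i_u]$, the condition is
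\[
\sum_{i_t=1}^{a_t}\theta_\bi\,v_{t,l}[i_t]=\eta_l .
\]
Since the $v_{t,l}$ span $U_t$, these equations force $\theta_\bi$ to depend only on $i_t$.
Conversely, any such $\theta$ determines a unique solution $\eta$. The dependencies thus form
a space of dimension $a_t$, and $\dim\Xi_t=r-a_t$.
\end{proof}

\begin{example}\label{exslabs}
Take $a_1=\dots=a_d=p\le n$, so that $r=p^{d-1}+p$. Then $\dim\Xi_t=p^{d-1}$ for all $t$, so
$L$ is the space \eqref{slabs}. This space therefore lies in $\sigma_r$, and its dimension is
$\Phi_n(p,\dots,p)=dp^{d-1}n-(d-1)p^d$. For instance, an $n\times n\times n$ tensor has border
rank at most $6$ if its entries vanish whenever at least two of the indices exceed $2$.
\end{example}

The second family supplies the intermediate lengths when $d=3$.

\begin{proposition}\label{second}
Let $d=3$ and $0\le k<a\le c\le n$. There is a full relation in $\CC^a\ot\CC^c\ot\CC^c$ of
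length $r=ac+c-k$.
\end{proposition}

\begin{proof}
Let $x_i$, $y_l$, $z_l$ be bases of the three factors. Put $S_i=[c-1]$ for $1\le i\le k$, and
$S_i=[c]$ for $k<i\le a$. Then $i\in S_i$ for all $i$, and $S_a=[c]$. We have the identity
\[
\sum_{i=1}^a\ \sum_{l\in S_i\setminus\{i\}}x_i\ot y_l\ot(z_l-z_i)
\ +\ \sum_{i=1}^a x_i\ot\Big(\sum_{l\in S_i}y_l\Big)\ot z_i
\ =\ \sum_{l=1}^c\Big(\sum_{i:\,l\in S_i}x_i\Big)\ot y_l\ot z_l ,
\]
because both sides equal $\sum_i\sum_{l\in S_i}x_i\ot y_l\ot z_l$. It has
$(ac-a-k)+a+c=r$ terms. Deleting one factor at a time gives
\begin{align*}
\Xi_3&=\langle x_i\ot y_l\mid l\in S_i\rangle,\\
\Xi_2&=\langle x_i\ot z_l\mid l\in S_i\rangle,\\
\Xi_1&=\langle y_l\ot z_l\mid l\in[c]\rangle\oplus
       \langle y_l\ot z_i\mid i\in[a],\ l\in S_i\setminus\{i\}\rangle .
\end{align*}
These have dimensions $r-c$, $r-c$ and $r-a$.

Finally, consider a basis vector $x_i\ot y_l\ot z_m$. It lies in $L$ by means of $\Xi_3$ if
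$l\in S_i$, and by means of $\Xi_2$ if $m\in S_i$. Otherwise $l=m=c$, and it lies in $L$ by
means of $\Xi_1$.
\end{proof}

\section{Upper bounds for Borel fixed spaces}\label{upper}

We attach two tuples to a diagram. The tuple $\ba$ counts the long lines of cells in each
direction. The tuple $\bb$ records where the slices become small.

\begin{proposition}\label{main}
Let $n>r$, and let $\Delta$ be a diagram with $L_\Delta\subset\sigma_r$. There are tuples
$\ba,\bb$ of integers, with $0\le b_t\le a_t\le r$, such that the following hold.
\begin{enumerate}
\item For all $t$, $a_t+\prod_{u\ne t}b_u\ge r$. In particular $\ba$ is admissible.
\item $|\Delta|\le(dr-|\ba|)(n-r)+\min\{dr^2-1,\ \Phi_r(\bb)\}$.
\item If $\ba$ is minimal, then $|\Delta|\le\Phi_n(\ba)$, and each cell $\bi\in\Delta$ has
$i_t>a_t$ for at most one $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Delta_{t,i}\subset[n]^{d-1}$ be the \emph{slice} obtained by taking the cells with
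$i_t=i$ and deleting that coordinate. Then $\Delta_{t,1}\supset\Delta_{t,2}\supset\cdots$.

Fix $t$, and suppose that $|\Delta_{t,i}|\ge r+2-i$ for all $i\in[r+1]$. Working down from
$i=r+1$, we can choose pairwise distinct elements of these $r+1$ slices. The sum of the
corresponding $r+1$ basis vectors lies in $L_\Delta$, and its $t$-th flattening has rank
$r+1$. This is impossible. So there is $b_t\in\{0,\dots,r\}$ with
\begin{equation}\label{small}
|\Delta_{t,i}|\le r-b_t\qquad\text{for all }i>b_t .
\end{equation}
Define $a_t=r-|\Delta_{t,r+1}|$. Then $b_t\le a_t\le r$.

(1) Let $\bi$ be a cell with $i_t=r+1$, and let $u\ne t$. Decreasing $i_t$ shows that
$\Delta_{u,i_u}$ has at least $r+1$ elements, so $i_u\le b_u$ by \eqref{small}. Thus
\begin{equation}\label{box}
\Delta_{t,r+1}\subset\prod_{u\ne t}[b_u],
\end{equation}
and (1) follows by counting.

(2) The number of cells with $i_t>r$ is at most $(r-a_t)(n-r)$. So at most $(dr-|\ba|)(n-r)$
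cells lie outside $[r]^d$. The cells in $[r]^d$ span a linear space in the variety $\sigma_r$
of $(\CC^r)^{\ot d}$, so by \eqref{dimsigma} there are fewer than $dr^2$ of them. Also, by
\eqref{small}, at most $(r-b_t)^2$ of them have $i_t>b_t$, and at most $\prod_tb_t$ of them
have $i_t\le b_t$ for all $t$. Their number is therefore at most $\Phi_r(\bb)$.

(3) Call $u$ \emph{tight} if $b_u=a_u$. We claim that
\begin{equation}\label{tight}
\text{if $u$ is tight, $\bi\in\Delta$ and $i_u>a_u$, then $i_t\le b_t$ for all $t\ne u$.}
\end{equation}
If $i_u\ge r+1$, then $\Delta_{u,i_u}\subset\Delta_{u,r+1}$. If $a_u<i_u\le r$, then
$\Delta_{u,i_u}$ contains $\Delta_{u,r+1}$ and is no larger by \eqref{small}, so the two are
equal. In both cases the claim follows from \eqref{box}.

Now let $\ba$ be minimal, and suppose that $t$ is not tight. Replace $a_t$ by $a_t-1\ge b_t$.
By (1), the admissibility inequalities indexed by $u\ne t$ still hold. So the one indexed by
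$t$ must fail. Together with (1), this gives
\[
\prod_{u\ne t}a_u\ \le\ r-a_t\ \le\ \prod_{u\ne t}b_u .
\]
The $a_u$ are positive and $b_u\le a_u$. Hence every $u\ne t$ is tight, and
$\prod_{u\ne t}a_u=r-a_t$. By \eqref{tight}, a cell with $i_t>a_t$ has $i_u\le a_u$ for all
$u\ne t$. It follows that
\[
|\Delta_{t,i}|\le r-a_t\qquad\text{for all }i>a_t .
\]
For tight $t$ this last inequality is \eqref{small}, so it holds for every $t$. Counting the
cells with $i_t>a_t$ for each $t$, and then those in $\prod_t[a_t]$, we get
$|\Delta|\le\Phi_n(\ba)$. Since at most one index is not tight, the last assertion of (3)
follows from \eqref{tight}.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{pf3}

In this section $d=3$, and $\ba^*$ denotes the triple $(a,b,c)$ in the statement of Theorem
\ref{thm3}. We need the following numerical facts.

\begin{lemma}\label{triples}
The triple $\ba^*$ is minimal, and it maximizes $q$ among minimal triples. Moreover
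$s\le3\sqrt r+1$ and $q(\ba^*)\ge s^3/27$.
\end{lemma}

The proof of Lemma \ref{triples} is given in \S\ref{pftriples}.

\begin{proof}[Proof of Theorem \ref{thm3}]
We first show that $\ell_3(r,n)\ge\Phi_n(\ba^*)$. By Lemma \ref{relation}, it is enough to
find a full relation of length $r$ with dimensions $\ba^*$. Proposition \ref{first} gives one
for $(1,1,r-1)$ and for $(p,p,p+1)$. Proposition \ref{second} gives one for $(p,p,p)$, with
$k=p^2+p-r$, and for $(p,p+1,p+1)$, with $k=(p+1)^2-r$. In both of these cases $0\le k<p$.

For the upper bound, let $\Delta$ be a diagram with $L_\Delta\subset\sigma_r$. Take $\ba,\bb$
as in Proposition \ref{main}, and write $|\ba|=s+h$ with $h\ge0$.

If $h=0$, then Proposition \ref{main}(3), \eqref{Phi} and Lemma \ref{triples} give
$|\Delta|\le\Phi_n(\ba)\le\Phi_n(\ba^*)$.

Suppose $h\ge1$. By Proposition \ref{main}(2) and \eqref{Phi}, and since $n-r\ge99r$, it
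suffices to prove
\begin{equation}\label{goal}
\min\{3r^2,\ \Phi_r(\bb)\}\le\Phi_r(\ba^*)+99hr .
\end{equation}
If $h>s$, this holds because $3r^2\le\Phi_r(\ba^*)+2rs$.

So let $1\le h\le s$. Note that $s\le4\sqrt r$. Summing the inequalities of Proposition
\ref{main}(1) gives
\[
|\bb|^2\ge3(b_1b_2+b_1b_3+b_2b_3)\ge3(3r-s-h)\ge9r-24\sqrt r .
\]
If $3\sqrt r\ge8$, the right side is at least $(3\sqrt r-8)^2$. So in all cases
$|\bb|\ge3\sqrt r-8\ge s-9$. On the other hand $|\bb|\le s+h\le2s$, so the inequality of
arithmetic and geometric means gives
\[
q(\bb)\le(s+h)^2+\frac{(s+h)^3}{27}\le4s^2+\frac{s^3+7hs^2}{27}
\le q(\ba^*)+5hs^2\le q(\ba^*)+80hr .
\]
By \eqref{Phi}, $\Phi_r(\bb)\le\Phi_r(\ba^*)+18r+80hr$. This proves \eqref{goal}, and the
theorem follows by \S\ref{borel}.
\end{proof}

\begin{remark}
Apart from the ranks of flattenings, the only property of $\sigma_r$ used in Proposition
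\ref{main} is \eqref{dimsigma}, which bounds the number of cells in $[r]^d$. When $d=3$ and
$n\ge r^3+r$, the trivial bound $r^3$ on that number is enough to handle $h\ge1$. For such
$n$, the formula of Theorem \ref{thm3} therefore also gives the largest dimension of a space
of tensors all of whose flattenings have rank at most $r$.
\end{remark}

\subsection{Proof of Lemma \ref{triples}}\label{pftriples}
Let $1\le x\le y\le z$. Since
\[
(x+yz)-(z+xy)=(z-x)(y-1),\qquad (y+xz)-(z+xy)=(z-y)(x-1),
\]
the triple $(x,y,z)$ is admissible exactly when
\begin{equation}\label{adm}
r\le z+xy=(x-1)(y-1)+(x+y+z)-1 .
\end{equation}
Call the triple \emph{balanced} if $z\le x+1$. Among ordered triples with a given sum, the
balanced one has the largest $x+y$ and satisfies $y-x\le1$. It therefore maximizes the right
side of \eqref{adm}. For the sums $3p$, $3p+1$ and $3p+2$, the maxima are $p^2+p$, $p^2+p+1$
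and $(p+1)^2$. Hence, for $p^2<r\le(p+1)^2$,
\[
s=\begin{cases}3p&\text{if }r\le p^2+p,\\3p+1&\text{if }r=p^2+p+1,\\3p+2&\text{if }r\ge p^2+p+2,\end{cases}
\]
and the balanced triple with sum $s$ is minimal. We have $\sqrt r>p$ in the first case and
$\sqrt r>p+\frac12$ in the other two, so $s\le3\sqrt r+1$. The formula also shows that $s=r+1$
for $2\le r\le5$, and that $s\le r$ for $r\ge6$.

Let $r\ge6$, so that $\ba^*$ is the balanced triple with sum $s$. By \eqref{adm}, a minimal
triple has $x\ge2$. If $z\ge x+2$, replacing $(x,z)$ by $(x+1,z-1)$ changes $q$ by
$(y-2)(z-x-1)\ge0$. Repeating this step leads to $\ba^*$, which therefore maximizes $q$.

Let $r\le5$. Then $\ba^*=(1,1,r-1)$ is admissible with sum $r+1$, so it is minimal. For a
minimal triple with $x=1$ we have $q=1+r^2-yz$, which is largest when $y=1$. The only minimal
triple with $x\ge2$ is $(2,2,2)$, for $r=5$, and $q(2,2,2)=20<22=q(1,1,4)$.

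Finally, let $(x,y,z)$ be the balanced triple with sum $s$, so that $q(\ba^*)\ge q(x,y,z)$.
If $s=3x$, then $q(x,y,z)\ge x^3=s^3/27$. Otherwise
\[
q(x,y,z)\ge x^3+2x^2+(x+1)^2\ge\big(x+\tfrac23\big)^3\ge s^3/27 .
\]
This completes the proof.\qed

\section{Proofs of Theorems \ref{thmd} and \ref{thmasy}}\label{pfd}

Let $r=p^{d-1}+p$ and $\bp=(p,\dots,p)$. Write $V_t=U_t\oplus W_t$, where
$U_t=\langle e_1,\dots,e_p\rangle$ and $W_t=\langle e_{p+1},\dots,e_n\rangle$. Let $L_0$ be
the corresponding space \eqref{slabs}. By Example \ref{exslabs}, $L_0\subset\sigma_r$ and
$\dim L_0=\Phi_n(\bp)$. Let $\cF$ be the projective variety of all linear spaces of this
dimension in $\sigma_r$.

\begin{lemma}\label{unique}
The only minimal tuple is $\bp$.
\end{lemma}

\begin{proof}
The tuple $\bp$ is admissible. Let $\ba$ be minimal, with largest entry $a_d$. Then
$|\ba|\le dp$, all entries are positive, and $a_d+a_1\cdots a_{d-1}\ge p+p^{d-1}$. If
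$a_d\le p$, this forces $\ba=\bp$.

Suppose $a_d=p+j$ with $j\ge1$. Then $a_1+\dots+a_{d-1}\le(d-1)p-j$, so $p\ge2$. The largest
product of $d-1$ positive integers with a given sum increases strictly with the sum. It equals
$p^{d-1}-p^{d-2}$ when the sum is $(d-1)p-1$. Hence
\[
a_1\cdots a_{d-1}\le p^{d-1}-p^{d-2}-(j-1)<p^{d-1}-j,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{open}
If $n>r$, the orbit $G\cdot L_0$ is open in $\cF$.
\end{lemma}

The proof of Lemma \ref{open} is given in \S\ref{pfopen}.

\begin{proof}[Proof of Theorem \ref{thmd}]
By Lemma \ref{unique} we have $s=dp$, so $n-r\ge2rs$. Let $\Delta$ be a diagram with
$L_\Delta\subset\sigma_r$, and take $\ba$ as in Proposition \ref{main}. If $\ba$ is not
minimal, part (2) of that proposition and \eqref{Phi} give
\[
|\Delta|<(dr-s-1)(n-r)+dr^2\le(dr-s)(n-r)+dr^2-2rs\le\Phi_n(\bp).
\]
If $\ba$ is minimal, then $\ba=\bp$, and part (3) gives $L_\Delta\subset L_0$. Thus
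$\ell_d(r,n)=\Phi_n(\bp)$, and $L_0$ is the only point of $\cF$ of the form $L_\Delta$.

By Lemma \ref{open}, $\cF\setminus G\cdot L_0$ is closed. It is $G$-stable and contains no
$L_\Delta$, so it is empty by Lemma \ref{fixed}. The orbit $G\cdot L_0$ consists of the spaces
\eqref{slabs}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmasy}]
Here $r$ is again arbitrary. The upper bounds follow from \eqref{dimsigma}. If $\rho<2$, the
lower bound is negative. Otherwise let $p=\lfloor\rho\rfloor-1$. Then $1\le p\le n$ and
$p^{d-1}+p\le(p+1)^{d-1}\le r$, so Example \ref{exslabs} gives
$\ell_d(r,n)\ge dp^{d-1}n-(d-1)p^d$. It remains to note that $p^d\le r\rho$, and that
$p^{d-1}\ge(\rho-2)^{d-1}\ge r\big(1-2(d-1)/\rho\big)$ by Bernoulli's inequality.
\end{proof}

\subsection{Proof of Lemma \ref{open}}\label{pfopen}
The splittings $V_t=U_t\oplus W_t$ decompose $V$ into $2^d$ \emph{blocks}. The space $L_0$ is
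the sum of the blocks with at most one factor $W_t$. Let $L'$ be the sum of the other blocks.
The Zariski tangent space of $\cF$ at $L_0$ is a subspace of $\operatorname{Hom}(L_0,L')$. We
show that each of its elements $\psi$ is tangent to $G\cdot L_0$. This implies that $\cF$ is
smooth at $L_0$, of the same dimension as the orbit, so that the orbit is open.

Write $V_2\otc V_d=M\oplus N\oplus R$, where the summands collect the blocks with no factor
$W_t$, with exactly one, and with at least two. An element of $L_0$ has the form $T=w+x+y$,
with $w\in U_1\ot M$, $x\in W_1\ot M$ and $y\in U_1\ot N$. Its first flattening is
\[
\begin{pmatrix}w&y&0\\x&0&0\end{pmatrix}.
\]
Since $n>r$, we have $\dim W_1>\dim M=p^{d-1}$ and $\dim N>\dim U_1=p$. Suppose that $x$ and
$y$ have maximal rank. Then this matrix has rank exactly $r$. Its left kernel is
$\{\alpha\in W_1^*\mid\alpha x=0\}$, and its right kernel is
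$\{\nu\in(N\oplus R)^*\mid y\nu=0\}$.

The minors of size $r+1$ of the first flattening vanish on $\sigma_r$, so they vanish on
$T+\epsilon\psi(T)$ modulo $\epsilon^2$. At a matrix of rank $r$, this means that $\psi(T)$
pairs the left and right kernels to zero. Let $\psi_1$ be the component of $\psi$ in
$W_1\ot(N\oplus R)$. We obtain
\begin{equation}\label{tangent}
\psi_1(w+x+y)(\alpha,\nu)=0\qquad\text{whenever }\alpha x=0\text{ and }y\nu=0 .
\end{equation}
For fixed $\alpha$ and $\nu$, the conditions $\alpha x=0$ and $y\nu=0$ define a linear space.
By the inequalities on dimensions above, $x$ and $y$ have maximal rank on a dense subset of
it. So \eqref{tangent} holds with no assumption on ranks.

Set $x=0$. By \eqref{tangent}, the linear function $(w,y)\mapsto\psi_1(w+y)(\alpha,\nu)$
factors through $y\nu\in U_1$. It is therefore zero for $\nu\in R^*$. For $0\ne\nu\in N^*$ it
is the pairing of $y$ with $\beta\ot\nu$, for a unique $\beta=\beta(\alpha,\nu)\in U_1^*$. Now
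$\beta(\alpha,\nu)\ot\nu$ is linear in $\nu$. Comparing its values at $\nu$, $\nu'$ and
$\nu+\nu'$, for independent $\nu,\nu'$, shows that $\beta$ does not depend on $\nu$. It is
linear in $\alpha$. So there is a linear map $X_1:U_1\to W_1$ with
\[
\psi_1(w+y)=X_1y\qquad\text{for all }w,y .
\]

The same argument in the other factors gives maps $X_t:U_t\to W_t$. Extend $X_t$ by zero on
$W_t$, and view it in the Lie algebra of $G$. Let $\xi_t\in\operatorname{Hom}(L_0,L')$ be the
corresponding tangent vector to the orbit, and set $\psi'=\psi-\sum_t\xi_t$.

Fix $t$, and consider the components that go from a block of $L_0$ with $t$-th factor $U_t$ to
a block of $L'$ with $t$-th factor $W_t$. By the choice of $X_t$, these components of $\psi$
and of $\xi_t$ agree. For $u\ne t$, those of $\xi_u$ vanish, since $X_u$ does not change the
$t$-th factor. So all such components of $\psi'$ vanish.

A block of $L'$ has at least two factors $W_t$, and a block of $L_0$ has at most one. Every
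component of $\psi'$ is therefore of this kind for some $t$. Hence $\psi'=0$, and $\psi$ is
tangent to the orbit.\qed

\end{document}
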